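# A short proof of the representation and limit theorems for the fractional $p$-Laplacian on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim and Lee proved that the singular-integral, semigroup and extension definitions of the fractional $p$-Laplacian on $\mathbb H^n$ agree, and that for $p\ge2$ the operator tends to the $p$-Laplacian at non-critical points as $s\to1$. We give a short proof of all these statements. It uses no pointwise kernel estimate, no Bessel asymptotics and no induction on the dimension. These are replaced by the fact that a Busemann function is exactly Gaussian under the heat kernel. The proof also extends the limit theorem to all $p>1$, and to critical points when $p\ge2$.

## 1. Statement and background

Let $n\ge1$, $0<s<1$ and $p>1$. Put
$$
\sigma=\frac{sp}2,\qquad \nu=\sigma+\frac12,\qquad a=\frac{n-1}2,\qquad \Phi(z)=|z|^{p-2}z,\qquad D=-\frac1{\sinh r}\frac{d}{dr}.
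$$
For a function $g$ on $(0,\infty)$ let
$$
\mathcal Dg(\rho)=D^{a}g(\rho)\quad(n\text{ odd}),\qquad
\mathcal Dg(\rho)=\frac1{\sqrt\pi}\int_\rho^\infty\frac{D^{n/2}g(r)\,\sinh r}{\sqrt{\cosh r-\cosh\rho}}\,dr\quad(n\text{ even}).
$$
Using the integral representation of the Bessel function $K_\nu$ [11, 10.32.10], set
$$
\psi(r)=a^\nu r^{-\nu}K_\nu(ar)=2^{-\nu-1}\int_0^\infty e^{-a^2t-r^2/4t}\frac{dt}{t^{1+\nu}},\qquad \psi_y(r)=\psi\big(\sqrt{r^2+y^2}\big).\tag{1}
$$
For $n=1$ the integral is taken as the definition of $\psi$. In this notation, the constants and kernels of [9] are
$$
C_2=\frac{p\sqrt\pi}{4\,\Gamma(\frac{p+1}2)}\,\frac{2^{s(2-p)}}{|\Gamma(-s)|},\qquad
c_{n,s,p}=\frac{4^\sigma\,\Gamma(\frac n2+\sigma)}{\pi^{n/2}}\,C_2,\qquad
C_3=4^\sigma\Gamma(\sigma)\,C_2,
$$
$$
\mathcal K(\rho)=\frac{\mathcal D\psi(\rho)}{2^{n/2+\sigma-1}\,\Gamma(\frac n2+\sigma)},\qquad
P(\rho,y)=\frac{y^{2\sigma}\,\mathcal D\psi_y(\rho)}{2^{n/2+\sigma-1}\,\pi^{n/2}\,\Gamma(\sigma)}.
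$$
For $n=1$ this gives the Euclidean kernel $\mathcal K(\rho)=\rho^{-1-sp}$. (The constant $C_4$ of $P$ in [9, Lemma 4.1] is printed with the exponent $\frac{1+sp}4$. It should be $\frac{1+sp}2$, as here; the identity $c_{n,s,p}C_1=C_3C_4$ used in [9] requires this.)

The fractional $p$-Laplacian and the extension operator are defined by
$$
(-\Delta)^s_pu(x)=c_{n,s,p}\lim_{\varepsilon\downarrow0}\int_{d(x,\xi)>\varepsilon}\Phi\big(u(x)-u(\xi)\big)\,\mathcal K(d(x,\xi))\,d\xi,
$$
$$
E[g](x,y)=\int_{\mathbb H^n}P(d(x,\xi),y)\,g(\xi)\,d\xi .
$$
We write $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.

**Theorem.** *Let $u\in C^2(\mathbb H^n)$ be bounded, let $x\in\mathbb H^n$, and put $f=\Phi(u(x)-u(\cdot))$. In (a) and (b), assume $\nabla u(x)\ne0$ if $p\le\frac2{2-s}$.*

**(a)** *The limit defining $(-\Delta)^s_pu(x)$ exists, and*
$$
(-\Delta)^s_pu(x)=C_2\int_0^\infty e^{t\Delta}f(x)\,\frac{dt}{t^{1+sp/2}},
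$$
*where the integral converges absolutely.*

**(b)** *For every bounded continuous $g$, the function $U=E[g]$ solves*
$$
\Delta U+\frac{1-sp}{y}U_y+U_{yy}=0\quad\text{on }\mathbb H^n\times(0,\infty),\qquad U(\cdot,0+)=g.
$$
*Moreover,*
$$
(-\Delta)^s_pu(x)=C_3\lim_{y\downarrow0}\frac{E[f](x,y)}{y^{sp}}=\frac{C_3}{sp}\lim_{y\downarrow0}y^{1-sp}\,\partial_yE[f](x,y).
$$

**(c)** *If $p\ge2$ or $\nabla u(x)\neq0$, then $\displaystyle\lim_{s\uparrow1}(-\Delta)^s_pu(x)=-\Delta_pu(x)$.*

### Previous results

On $\mathbb R^n$, parts (a) and (b) are due to del Teso, Gómez-Castro and Vázquez [4]. For the limit (c) on $\mathbb R^n$, see Ishii and Nakamura [8] and Bucur and Squassina [3]. On $\mathbb H^n$, the representations for $p=2$ are due to Banica, González and Sáez [1].

For general $p$ on $\mathbb H^n$, parts (a), (b) and (c) are Theorems 1.3, 1.4 (with Lemma 4.1) and 1.5 of Kim, Kim and Lee [9]. There, (c) requires both $p\ge2$ and $\nabla u(x)\ne0$. Theirs is the only proof I know, and the recent paper of Betancor and Rodríguez-Mesa [2] on the limit $s\to0$ quotes the result in that form.

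The proof in [9] first establishes two-sided bounds for $\mathcal K$ (Proposition 1.2, Lemmas 3.4 and 3.5) and imports a cancellation estimate from [4] (Lemma A.1). It then computes the limits of three integrals of $\mathcal K$ (Lemmas 5.1–5.3). Each of these uses Bessel asymptotics and separate inductions over odd and even dimensions.

### What is new

Lemma 1 below, an elementary moment computation valid in all dimensions, replaces the kernel bounds and all the inductions. In particular, [9, Proposition 1.2] is not needed, and we do not reprove it. Combined with one Taylor expansion, Lemma 1 reduces (a), (b) and (c) to Fubini's theorem and dominated convergence. It also gives (c) in the larger range stated above.

Several ingredients have precedents, although we prove each of them here.

- The Gaussian law of the Busemann function is classical for hyperbolic Brownian motion; see, for example, [10]. Garofalo and Tralli [6] use a related decoupling property of heat kernels on Carnot groups to compute limits of energies.
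- Lemma 2 is the mean value formula of [3] and of del Teso and Lindgren [5], in normal coordinates.
- Formula (8) is of the type introduced by Stinga and Torrea [12], and is also used in [4, 9].

### Facts about the heat kernel

We use only the standard facts that are also the starting point of [9]. For bounded continuous $g$, the unique bounded solution of the heat equation with initial value $g$ is
$$
e^{t\Delta}g(x)=\int_{\mathbb H^n} h(t,d(x,\xi))\,g(\xi)\,d\xi .
$$
The kernel $h$ is positive and has total mass one. By [7],
$$
h(t,\cdot)=(2\pi)^{-a}(4\pi t)^{-1/2}\,\mathcal D\big[e^{-a^2t-r^2/4t}\big].\tag{2}
$$
For even $n$, (2) is often written with all but one of the factors $D$ outside the integral. The two forms agree. Indeed, in the variable $z=\cosh\rho$ we have $D=-d/dz$, and the integral operator is $g\mapsto\int_0^\infty g(z+v)v^{-1/2}dv$. These commute on $e^{-r^2/4t}$, which decays with all its derivatives faster than any power of $z$.

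## 2. Three lemmas

Fix $x$ and use polar coordinates $\xi=\exp_x(\rho\omega)$. Let $d\omega$ be the uniform probability measure on $\mathbb S^{n-1}$, and write
$$
\langle g\rangle_t=\int_{\mathbb H^n}g(\xi)\,h(t,d(x,\xi))\,d\xi .
$$
Under this probability measure, $\omega$ is uniform and independent of $\rho$, because $h$ is radial. Let $Z$ be a centred real Gaussian variable of variance $2$. For $q>0$ put
$$
\kappa_q=\int|\omega_1|^q\,d\omega,\qquad m_q=\mathbb E|Z|^q=\frac{2^q\,\Gamma(\frac{q+1}2)}{\sqrt\pi}.
$$

**Lemma 1 (moments).** *As $t\downarrow0$, we have $\langle\rho^q\rangle_t=O(t^{q/2})$ for every $q>0$, and $t^{-p/2}\kappa_p\langle\rho^p\rangle_t\to m_p$.*

*Proof.* Let $\ell=\cosh\rho+\omega_1\sinh\rho$. This is the smooth positive function $\xi_0+\xi_1$ in the hyperboloid model with $x=(1,0,\dots,0)$. In the metric $d\rho^2+\sinh^2\!\rho\;g_{\mathbb S^{n-1}}$, the identities $|\nabla_{\mathbb S}\,\omega_1|^2=1-\omega_1^2$ and $\Delta_{\mathbb S}\,\omega_1=-(n-1)\omega_1$ give $|\nabla\ell|=\ell$ and $\Delta\ell=n\ell$. So the Busemann function $\beta=\log\ell$ satisfies
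$$
|\nabla\beta|=1,\qquad\Delta\beta=n-1,\qquad\beta(x)=0 .
$$
Hence $\Delta[\varphi(\beta)]=\varphi''(\beta)+(n-1)\varphi'(\beta)$ for smooth $\varphi$. For $\varphi\in C_c^\infty(\mathbb R)$, the function
$$
(\xi,t)\mapsto\mathbb E\,\varphi\big(\beta(\xi)+(n-1)t+\sqrt t\,Z\big)
$$
is therefore a bounded solution of the heat equation with initial value $\varphi(\beta)$. By uniqueness, its value at $\xi=x$ is $\langle\varphi(\beta)\rangle_t$. Thus, under $\langle\cdot\rangle_t$, the function $\beta$ has the law of $(n-1)t+\sqrt t\,Z$. Consequently
$$
t^{-q/2}\langle|\beta|^q\rangle_t\to m_q\qquad(t\downarrow0,\ q>0).\tag{3}
$$

Along each ray from $x$ we have $\beta(0)=0$, $\beta'(0)=\omega_1$ and $\beta''=1-(\beta')^2\in[0,1]$. Therefore
$$
0\le\beta-\rho\omega_1\le\rho^2/2 .
$$
The left inequality and (3) give the first claim:
$$
\tfrac12\kappa_q\langle\rho^q\rangle_t=\langle(\rho\omega_1)_+^q\rangle_t\le\langle|\beta|^q\rangle_t=O(t^{q/2}).
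$$
The right inequality and Minkowski's inequality then give
$$
\Big|\big(\kappa_p\langle\rho^p\rangle_t\big)^{1/p}-\langle|\beta|^p\rangle_t^{1/p}\Big|\le\tfrac12\langle\rho^{2p}\rangle_t^{1/p}=O(t).
$$
Divide by $\sqrt t$ and use (3) to obtain the second claim. ∎

Let $M(\rho)=\int f(\exp_x(\rho\omega))\,d\omega$ be the spherical mean of $f$. It is bounded, since $u$ is.

**Lemma 2 (spherical means).** *As $\rho\downarrow0$:*

1. *if $\nabla u(x)=0$, then $M(\rho)=O(\rho^{2p-2})$;*
2. *if $p\ge2$ or $\nabla u(x)\ne0$, then $\rho^{-p}M(\rho)\to-\frac12\kappa_p\,\Delta_pu(x)$.*

*Proof.* Choose the axes so that $\nabla u(x)=be_1$ with $b\ge0$, and let $A$ be the Hessian of $u$ at $x$. Taylor's formula along geodesics gives
$$
u(\exp_x(\rho\omega))-u(x)=\rho\,\big(b\omega_1+\rho\,Q_\rho(\omega)\big),\qquad Q_\rho(\omega)\to\tfrac12A\omega\cdot\omega\ \text{ uniformly in }\omega.
$$
Taking $b=0$ proves the first statement.

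For the second, $\Phi(b\omega_1)$ is odd in $\omega$, so
$$
-\frac{M(\rho)}{\rho^p}=\int\frac{\Phi(b\omega_1+\rho Q_\rho)-\Phi(b\omega_1)}{\rho}\,d\omega
\ \longrightarrow\ \frac{p-1}2\int|b\omega_1|^{p-2}\,A\omega\cdot\omega\;d\omega,\tag{4}
$$
with the convention $0^0=1$. The convergence is dominated. If $p\ge2$, the integrand is bounded because $\Phi\in C^1$. If $p<2$, then
$$
|\Phi(z+w)-\Phi(z)|\le C|z|^{p-2}|w|\qquad(z\ne0,\ w\in\mathbb R).
$$
To see this, reduce to $z=1$ by homogeneity, and note that $(\Phi(1+w)-1)/w$ extends continuously to $\mathbb R$ and vanishes at infinity. Since $b>0$ in this case, the integrand in (4) is bounded by $C|\omega_1|^{p-2}$, which is integrable as $p>1$.

It remains to evaluate the limit. The off-diagonal entries of $A$ contribute zero by symmetry. For $j\ge2$, the derivative of $\Phi(\omega_1)\omega_j$ along rotations of the $(1,j)$-plane is $|\omega_1|^p-(p-1)|\omega_1|^{p-2}\omega_j^2$. It has mean zero because $\Phi$ is locally absolutely continuous. So $(p-1)\int|\omega_1|^{p-2}\omega_j^2\,d\omega=\kappa_p$, and the limit in (4) equals
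$$
\frac{\kappa_p}2\,b^{p-2}\Big((p-1)A_{11}+\sum_{j\ge2}A_{jj}\Big)=\frac{\kappa_p}2\,\Delta_pu(x).\qquad∎
$$

The last lemma is the only place where the explicit formula (2) is used.

**Lemma 3 (the kernels).** *For $\rho,y>0$,*
$$
c_{n,s,p}\,\mathcal K(\rho)=C_2\int_0^\infty h(t,\rho)\frac{dt}{t^{1+\sigma}},\qquad
P(\rho,y)=\frac{y^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_0^\infty h(t,\rho)\,e^{-y^2/4t}\frac{dt}{t^{1+\sigma}}.
$$

*Proof.* Let $y\ge0$ and apply $\mathcal D$ to the integral (1) for $\psi_y$. Locally uniformly in $r>0$, every $r$-derivative of the integrand is $O(e^{-c/t}t^{-1-\nu})$ for some $c>0$. So powers of $D$ pass under the integral sign. For even $n$, the $r$-integration in $\mathcal D$ also passes under it, by Tonelli's theorem: $D^{n/2}e^{-r^2/4t}$ is a positive multiple of the heat kernel of $\mathbb H^{n+1}$. By (2), we obtain
$$
\mathcal D\psi_y(\rho)=2^{n/2-\sigma-1}\pi^{n/2}\int_0^\infty h(t,\rho)\,e^{-y^2/4t}\frac{dt}{t^{1+\sigma}} .
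$$
Insert this in the definitions of $\mathcal K$ (with $y=0$) and $P$. ∎

## 3. Proof of the Theorem

Put $F(t)=e^{t\Delta}f(x)=\langle f\rangle_t=\langle M(\rho)\rangle_t$. This function is bounded and does not depend on $s$.

**Proof of (a).** Let $\alpha=p$ if $p\ge2$ or $\nabla u(x)\ne0$, and let $\alpha=2p-2$ otherwise. In both cases $\alpha>2\sigma$; in the second case this is exactly the hypothesis $p>\frac2{2-s}$. By Lemma 2,
$$
|M(\rho)|\le C\min(1,\rho^\alpha)\qquad(\rho>0).\tag{5}
$$
By Lemma 1,
$$
\int_0^\infty\langle\min(1,\rho^\alpha)\rangle_t\,\frac{dt}{t^{1+\sigma}}\le C\int_0^\infty\min(1,t^{\alpha/2})\,\frac{dt}{t^{1+\sigma}}<\infty.\tag{6}
$$
For fixed $\varepsilon>0$ we have $|f|\mathbf 1_{\rho>\varepsilon}\le C_\varepsilon\min(1,\rho^\alpha)$. So (6) justifies Fubini's theorem, and Lemma 3 gives
$$
c_{n,s,p}\int_{\rho>\varepsilon}f\,\mathcal K(\rho)\,d\xi
=C_2\int_0^\infty\langle f\,\mathbf 1_{\rho>\varepsilon}\rangle_t\,\frac{dt}{t^{1+\sigma}}
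=C_2\int_0^\infty\langle M(\rho)\mathbf 1_{\rho>\varepsilon}\rangle_t\,\frac{dt}{t^{1+\sigma}} .
$$
Let $\varepsilon\downarrow0$. By (5), (6) and dominated convergence,
$$
(-\Delta)^s_pu(x)=C_2\int_0^\infty F(t)\frac{dt}{t^{1+\sigma}},\qquad\int_0^\infty|F(t)|\frac{dt}{t^{1+\sigma}}<\infty.\tag{7}
$$

**Proof of (b).** By Lemma 3 and Fubini's theorem,
$$
E[g](\cdot,y)=\int_0^\infty k(y,t)\,e^{t\Delta}g\;dt,\qquad k(y,t)=\frac{y^{2\sigma}e^{-y^2/4t}}{4^\sigma\Gamma(\sigma)\,t^{1+\sigma}}.\tag{8}
$$
The substitution $t=y^2/4\tau$ turns $k\,dt$ into the probability measure $\tau^{\sigma-1}e^{-\tau}d\tau/\Gamma(\sigma)$. So $E[g](\cdot,y)\to g$ as $y\downarrow0$, by bounded convergence.

Direct differentiation gives $k_{yy}+\frac{1-2\sigma}yk_y=k_t$, and $k$ vanishes at $t=0$ and $t=\infty$. Since $\partial_te^{t\Delta}g=\Delta e^{t\Delta}g$, one integration by parts in $t$ gives the extension equation in the sense of distributions. By elliptic regularity it holds classically.

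Now take $g=f$. Since $C_3=4^\sigma\Gamma(\sigma)C_2$, formula (8) and its $y$-derivative read
$$
C_3\,\frac{E[f](x,y)}{y^{2\sigma}}=C_2\int_0^\infty e^{-y^2/4t}\,F(t)\frac{dt}{t^{1+\sigma}},
$$
$$
\frac{C_3}{2\sigma}\,y^{1-2\sigma}\partial_yE[f](x,y)=C_2\int_0^\infty\Big(1-\frac{y^2}{4\sigma t}\Big)e^{-y^2/4t}\,F(t)\frac{dt}{t^{1+\sigma}} .
$$
Both factors in front of $F(t)$ are bounded uniformly in $y$ and $t$, and tend to $1$ as $y\downarrow0$. By (7) and dominated convergence, both right-hand sides tend to $(-\Delta)^s_pu(x)$.

**Proof of (c).** Let $L=-\Delta_pu(x)$ and $\eta>0$. By Lemma 2 and the boundedness of $M$,
$$
\big|M(\rho)-\tfrac12\kappa_pL\,\rho^p\big|\le\eta\,\rho^p+C_\eta\,\rho^{2p}\qquad(\rho>0).
$$
Apply $t^{-p/2}\langle\cdot\rangle_t$, let $t\downarrow0$ using Lemma 1, and then let $\eta\downarrow0$. This gives
$$
G(t):=t^{-p/2}F(t)\longrightarrow\tfrac12m_pL\qquad(t\downarrow0).
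$$
In particular, $G$ is bounded on $(0,1]$.

Put $\delta=\frac p2-\sigma=\frac p2(1-s)$. Substituting $\tau=t^\delta$ on $(0,1)$, we get
$$
\delta\int_0^\infty F(t)\frac{dt}{t^{1+\sigma}}=\int_0^1G(\tau^{1/\delta})\,d\tau+\delta\int_1^\infty F(t)\frac{dt}{t^{1+\sigma}} .
$$
As $s\uparrow1$, the first term tends to $\frac12m_pL$ by bounded convergence. The second has absolute value at most $\delta\|f\|_\infty/\sigma$, which tends to $0$. Finally, $(1-s)|\Gamma(-s)|=\Gamma(2-s)/s\to1$, so
$$
\frac{C_2}\delta\longrightarrow\frac{2^{1-p}\sqrt\pi}{\Gamma(\frac{p+1}2)}=\frac2{m_p}.
$$
Under the hypothesis of (c), formula (7) holds for every $s\in(0,1)$. Hence $(-\Delta)^s_pu(x)\to L$. ∎
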